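\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}[1]{\exists^{\geq #1}}

\title{Constraint Satisfaction with Counting Quantifiers by Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin and Stacho proved two classification theorems for constraint satisfaction with the counting quantifiers $\ex{j}$. The first says that $\{2\}$-CSP$(\bK_4)$ is in P, whereas $\{n\}$-CSP$(\bK_{2n})$ is Pspace-complete for $n\geq 3$. The second is a dichotomy for $\{1,2\}$-CSP on graphs, whose main ingredient is tractability on paths and forests. We give short proofs of both. All our algorithms repeat one step: remove the innermost quantifier without changing the truth of the sentence. Their correctness therefore needs no strategies and no list of obstructions. On a tree, the key fact is that $\ex{2}$ turns into $\exists$ when two witnesses are replaced by a vertex between them.

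\medskip\noindent
\emph{Keywords:} constraint satisfaction, counting quantifiers, quantifier elimination, cliques, forests.
\end{abstract}

\section{Introduction}

In the \emph{constraint satisfaction problem} CSP$(\bB)$ we must decide whether an existentially quantified conjunction of atoms holds in a fixed structure $\bB$. Allowing universal quantifiers as well gives QCSP$(\bB)$. Between $\exists$ and $\forall$ lie the counting quantifiers $\ex{j}$, ``for at least $j$ values''. For a nonempty set $X$ of positive integers, $X$-CSP$(\bB)$ is the version of the problem whose quantifiers are the $\ex{j}$ with $j\in X$. Madelaine, Martin and Stacho introduced these problems and classified most of them on cliques.

\begin{theorem}[\cite{MMS12}]\label{thm:old}
Let $\emptyset\neq X\subseteq\{1,\ldots,n\}$. Then $X$-CSP$(\bK_n)$ is in L if $n\leq 2$ or $\min X>n/2$. For $n\geq3$, it is NP-complete if $X=\{1\}$, and Pspace-complete if $X\neq\{1\}$ and $\min X<n/2$.
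\end{theorem}

Martin and Stacho \cite{MS14} (see also \cite{MMS15}) took up the boundary case $\min X=n/2$. Their first main result is the following.

\begin{theorem}\label{thm:cliques}
\begin{enumerate}
\item[(i)] $\{2,3,4\}$-CSP$(\bK_4)$ is in P.
\item[(ii)] $\{n\}$-CSP$(\bK_{2n})$ is Pspace-complete for every $n\geq 3$.
\end{enumerate}
\end{theorem}

In \cite{MS14}, part (i) is stated only for $X=\{2\}$. We include the other two quantifiers so that Theorems~\ref{thm:old} and~\ref{thm:cliques} together cover every $X$ on every clique. Their second main result is an algorithm for paths and forests, together with the dichotomy that it completes.

\begin{theorem}\label{thm:forests}
$\{1,2\}$-CSP$(H)$ is in P if $H$ is a finite forest or the two-way infinite path $\bP_\infty$.
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a finite graph. If $H$ is a forest, or is bipartite and has a $4$-cycle, then $\{1,2\}$-CSP$(H)$ is in P. The problem is Pspace-complete for every other bipartite $H$, and NP-hard for every non-bipartite $H$.
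\end{theorem}

We reprove Theorems~\ref{thm:cliques}--\ref{thm:dichotomy}. The only outside results used are two standard sources of hardness: QCSP$(\bK_n)$ is Pspace-complete for $n\geq 3$ \cite{BBCJK}, and CSP$(H)$ is NP-complete for every finite non-bipartite loopless graph $H$ \cite{HN}.

The main simplification is in the algorithms. Those of \cite{MS14} rest on characterizations of the true sentences, each proved by building strategies for both players of a game. For $\bK_4$ this involves seven closure rules and five forbidden configurations, with a long case analysis in each direction. For forests it involves looping walks on $\bP_\infty$, separate arguments for even and odd finite paths, and then a transfer to trees. We instead replace the sentence by an equivalent one with one variable fewer, so that only a few identities between formulas need checking. In particular, trees are treated directly.

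A later, algebraic route to tractability is due to Madelaine and Martin \cite{MM18}. They use local consistency to show that templates with an expanding majority polymorphism are tractable. Our proofs need neither a polymorphism nor a consistency theorem, and they also apply to $\bK_4$, which has no majority polymorphism.

Several ingredients are borrowed. The relations $R^\pm$ of Section~\ref{sec:k4} come from \cite{MS14}, and our identities for them are exact counterparts of the closure rules there. Our updates of distance bounds correspond to the triangle inequality of that paper. On paths our method is Fourier--Motzkin elimination; counting quantifiers are eliminated in the much larger setting of Presburger arithmetic in \cite{CHM}. The two hardness proofs modify known reductions, credited where they appear, and there our contribution is the short verification.

Sections~\ref{sec:k4} and~\ref{sec:k2n} prove Theorem~\ref{thm:cliques}, Sections~\ref{sec:paths} and~\ref{sec:forests} prove Theorem~\ref{thm:forests}, and Section~\ref{sec:dich} proves Theorem~\ref{thm:dichotomy}.

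\subsection{Preliminaries}

Template graphs are undirected and loopless. The \emph{graph of an instance} has the variables as vertices and the atoms as edges. We write $x\prec y$ if $x$ is quantified before $y$, and $x\preceq y$ if they may also be the same variable. For finite $\bB$, exhaustive evaluation puts $X$-CSP$(\bB)$ in Pspace.

If $z$ is not free in $\varphi$, then
\begin{equation}\label{eq:pull}
\ex{j}z\,(\varphi\wedge\chi)\iff\varphi\wedge\ex{j}z\,\chi .
\end{equation}
So to eliminate the last variable we need only look at the constraints containing it. By the same identity, an instance is the conjunction of its connected components, and a quantified gadget may be used as a constraint by moving its quantifiers, in order, to the end of the prefix.

For the hardness proofs we use the game of \cite{MMS12}, which restates the definition of truth. At a quantifier $\ex{j}x$, Prover offers $j$ distinct values and Adversary assigns one of them to $x$. The sentence is true exactly when Prover can ensure that all constraints hold.

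\section{Algorithm for $\{2,3,4\}$-CSP$(\bK_4)$}\label{sec:k4}

Call the four vertices \emph{colours}, so that an atom says $x\neq y$. For a set $A$ of two colours, let $+A$ be $A$ and let $-A$ be its complement. For a sign $\varepsilon$, define
\begin{align*}
R^\varepsilon(x,y;z)&\iff x=y\ \text{ or }\ z\in\varepsilon\{x,y\},\\
Q^\varepsilon(x,y;u,v)&\iff x=y\ \text{ or }\ u=v\ \text{ or }\ \{u,v\}=\varepsilon\{x,y\}.
\end{align*}
The relation $R^+$ says that its three arguments use at most two colours, so it is symmetric. The relation $Q^\varepsilon$ is unchanged when its two pairs are exchanged. The \emph{basic constraints} are $w\neq z$ with $w\prec z$, and $R^\varepsilon(x,y;z)$ with $x\prec y\prec z$. The first lemma removes a quantifier, and the second makes the resulting constraints basic again.

\begin{lemma}\label{lem:elim}
Let $\chi$ be a conjunction of basic constraints, each with last variable $z$. Then $\ex{2}z\,\chi$ is equivalent to the conjunction of
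\begin{enumerate}
\item[(a)] $R^+(w,w';w'')$, for all $w\neq z$, $w'\neq z$ and $w''\neq z$ in $\chi$;
\item[(b)] $R^{-\varepsilon}(x,y;w)$, for all $R^\varepsilon(x,y;z)$ and $w\neq z$ in $\chi$;
\item[(c)] $Q^{\varepsilon\eta}(x,y;u,v)$, for all $R^\varepsilon(x,y;z)$ and $R^\eta(u,v;z)$ in $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour the variables before $z$. Each disequality forbids one colour for $z$. Each $R$-constraint either is vacuous or prescribes a set of two colours for $z$. Condition (a) says that at most two colours are forbidden, (b) that no prescribed set contains a forbidden colour, and (c) that all prescribed sets coincide. This is exactly what is needed for two colours to remain.
\end{proof}

\begin{lemma}\label{lem:basic}
Consider a sentence with quantifiers among $\ex{2},\ex{3},\ex{4}$. Each constraint of the form (a), (b) or (c) can be replaced, without changing the truth of the sentence, by a bounded number of constraints that are basic or of the form $x\neq x$.
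\end{lemma}

\begin{proof}
Let $\varphi,\varphi'$ involve only $v$ and earlier variables. Write $\varphi\approx\varphi'$ if, for every colouring of the earlier variables, either they permit the same colours for $v$, or each permits at most one. Then $\ex{j}v\,(\varphi\wedge\chi)$ and $\ex{j}v\,(\varphi'\wedge\chi)$ are equivalent for every $\chi$ and every $j\geq2$. By \eqref{eq:pull}, we may thus replace $\varphi$ by $\varphi'$ in the sentence. We use four such replacements:
\begin{align}
Q^\varepsilon(x,y;u,v)&\ \approx\ R^\varepsilon(x,y;u)\wedge R^\varepsilon(x,y;v) &&(x,y,u\prec v),\label{n1}\\
Q^+(x,v;u,v)&\ \approx\ R^+(x,u;v) &&(x,u\prec v),\label{n2}\\
Q^-(x,v;u,v)&\ \approx\ x\neq u\ \wedge\ R^+(x,u;v) &&(x,u\prec v),\label{n3}\\
R^-(x,v;u)&\ \approx\ x\neq u\ \wedge\ u\neq v &&(x\prec v,\ u\preceq v).\label{n4}
\end{align}
In \eqref{n1}, both sides permit every colour if $x=y$. Otherwise they permit $\varepsilon\{x,y\}$ if this set contains $u$, and at most the colour $u$ if it does not. In \eqref{n2}, both sides say that two of $x,u,v$ are equal. In \eqref{n3}, the left side says $v\in\{x,u\}$, so both sides permit $\{x,u\}$ if $x\neq u$, and at most one colour otherwise. In \eqref{n4}, both sides permit all colours except $u$ if $u\prec v$ and $x\neq u$, and at most the colour $x$ otherwise.

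In a constraint of type (c) we have $x\prec y$ and $u\prec v$, and by symmetry we may assume $y\preceq v$. So one of \eqref{n1}--\eqref{n3} removes it. Every $R^-(x,y;w)$ now present has $x\prec y$, so it is basic or is removed by \eqref{n4}. Finally, drop each $R^+$ with a repeated variable, and sort the arguments of the other $R^+$ and of the disequalities.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cliques}(i)}

We maintain a sentence whose constraints are basic and listed without repetition, rejecting whenever some $x\neq x$ appears. Let $z$ be the last variable. If its quantifier is $\ex{2}$, apply Lemmas~\ref{lem:elim} and~\ref{lem:basic}.

Suppose its quantifier is $\ex{3}$ or $\ex{4}$. For $x\prec y$, a constraint $R^\varepsilon(x,y;z)$, or the two constraints $x\neq z$ and $y\neq z$, leave enough colours for $z$ only if $x=y$. This permits just one colour for $y$, so we reject. Otherwise $z$ occurs in at most one constraint, a disequality. We reject if there is one and the quantifier is $\ex{4}$, and otherwise delete $z$ along with its constraint, if any.

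We accept when no variable is left. With $m$ variables there are $m$ rounds and $O(m^3)$ possible basic constraints, so the time is polynomial.\qed

\section{Hardness of $\{n\}$-CSP$(\bK_{2n})$ for $n\geq3$}\label{sec:k2n}

As in \cite{MS14}, we reduce from QCSP$(\bK_n)$ and let Prover pad her offers with $n-1$ spare colours. Our edge gadget is a variant of the one there. Two fixed colours take the place of a vertex chosen by Adversary, which lets us read off the relation that the gadget defines.

Call a list of variables \emph{rainbow} if their colours are distinct. For lists $A,B$ of length $n$, put
\[
\mathrm{Same}(A,B):=\ex{n}z\,\ex{n}a\,\ex{n}b\ \bigl(a\notin A\cup\{z\}\ \wedge\ b\notin B\cup\{z\}\bigr),
\]
where $\notin$ abbreviates a conjunction of disequalities. There are $n$ colours available for $a$ if and only if $A$ is not rainbow or $z$ takes a colour of $A$, and similarly for $b$. Hence $\mathrm{Same}(A,B)$ fails exactly when $A$ and $B$ are both rainbow and have different sets of colours.

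Let $u_1,\ldots,u_n$ have distinct colours. The \emph{spare} colours are $u_2,\ldots,u_n$, and the $n$ colours other than $u_1,\ldots,u_n$ are \emph{real}. Let $C=(u_4,\ldots,u_n)$, which is empty if $n=3$. With $A=(x,w,u_1,C)$ and $B_i=(y,w,u_i,C)$, put
\[
\Gamma(x,y):=\ex{n}w\ \bigl(\mathrm{Same}(A,B_2)\wedge\mathrm{Same}(A,B_3)\bigr).
\]

\begin{lemma}\label{lem:gadget}
For $x,y\neq u_1$, the formula $\Gamma(x,y)$ fails exactly when $x$ and $y$ have the same real colour.
\end{lemma}

\begin{proof}
If $x$ or $y$ is in $C$, every $w$ is a witness. Suppose neither is, and let $W=\{x,y,u_1\}\cup C$. Every $w\in W$ is a witness, since it repeats a colour in $A$ or in both $B_i$. If $x\neq y$, these are $n$ witnesses.

If $x=y$, then $|W|=n-1$ and one more witness is needed. For $w\notin W$, the list $A$ is rainbow and contains $u_1$, which is in neither $B_i$. So $w$ is a witness if and only if neither $B_2$ nor $B_3$ is rainbow, that is, $\{y,w\}=\{u_2,u_3\}$. Such a $w$ exists exactly when $y$ is spare.
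\end{proof}

\subsection{Proof of Theorem~\ref{thm:cliques}(ii)}

Let $\Psi$ be an instance of QCSP$(\bK_n)$. Quantify a clique $u_1,\ldots,u_n$ first and then the variables of $\Psi$ in their order, all by $\ex{n}$. Join each existential variable of $\Psi$ to $u_1$, and each universal one to all the $u_i$. Replace each atom $x\neq y$ of $\Psi$ by $\Gamma(x,y)$. The resulting sentence $\Phi$ has linear size. Prover can and must make the colours of the $u_i$ distinct, and we identify the real colours with the vertices of $\bK_n$.

Suppose $\Psi$ is true. Prover runs her winning strategy for $\Psi$. At a universal variable she offers all real colours. At an existential variable she offers the colour given by her strategy together with the spare colours, and continues as if her colour had been picked. Each variable then has its simulated colour or a spare one, so every gadget holds by Lemma~\ref{lem:gadget}.

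Suppose $\Psi$ is false. To avoid losing at once, Prover must offer all real colours at a universal variable, and at least one at an existential variable. Adversary can therefore pick only real colours and follow his winning strategy for $\Psi$. Some gadget then fails. Thus $\Phi$ is true if and only if $\Psi$ is.\qed

\section{Algorithm for paths}\label{sec:paths}

We begin with a reduction that serves both this section and the next. Let $H$ be a forest, properly coloured with $0$ and $1$. We may assume that the graph of the instance is connected, and we reject unless it is bipartite. It suffices to decide the sentence when its first variable is quantified by $\exists$ and constrained to equal a given vertex $a$. Indeed, for finite $H$ we try every $a$ and count the successes, while on $\bP_\infty$ all choices of $a$ are equivalent by translation.

Once $a$ is fixed, the constraints force every variable $v$ into the component of $a$ and determine its colour $c_v$. We may therefore let $v$ range only over the vertices of colour $c_v$ in that component.

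\begin{theorem}\label{thm:paths}
For every $X$, the problems $X$-CSP$(\bP_n)$ and $X$-CSP$(\bP_\infty)$ are in P.
\end{theorem}

\begin{proof}
Take the vertices to be $\{1,\ldots,n\}$ or $\Z$, coloured by parity. Substitute $v=2v'+c_v$ with $v'\in\Z$, which preserves numbers of witnesses. An edge $uv$ with $c_u=0$ and $c_v=1$ becomes $0\leq u'-v'\leq1$. The value $a$ and the ends of the path give integer bounds on single variables. So all constraints have the form $x-y\leq k$, where $k\in\Z$ and each of $x,y$ is a variable or the constant $0$.

Let $\ex{j}z$ be the last quantifier. The witnesses for $z$ form an interval of integers. It has at least $j$ elements if and only if each upper bound exceeds each lower bound by at least $j-1$. We may therefore delete $z$ and its constraints, adding
\[
x-y\leq k+l-(j-1)\qquad\text{for every pair of constraints } x-z\leq k,\ \ z-y\leq l .
\]
If $x$ and $y$ are the same symbol, we check this inequality at once and reject if it fails. For each other ordered pair we keep only the strongest inequality. With $m$ variables there are $O(m^2)$ constraints, and a round raises the largest absolute value $K$ of a constant to at most $2K+j$. So all numbers have polynomially many bits.
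\end{proof}

\section{Algorithm for forests}\label{sec:forests}

Let $T$ be a finite tree, properly coloured with $0$ and $1$, and let $d$ be its distance function. We count the empty set as a subtree. For a subtree $S$, let $S^\circ$ be the subtree formed by the vertices of $S$ that have at least two neighbours in $S$.

\begin{lemma}\label{lem:tree}
Let $S$ be a subtree, $c$ a colour, $a_1,\ldots,a_k$ vertices, and $r_1,\ldots,r_k$ integers with $r_i\equiv c+\mathrm{colour}(a_i)\pmod 2$. Let $W$ be the set of $z\in S$ of colour $c$ with $d(a_i,z)\leq r_i$ for all $i$.
\begin{enumerate}
\item[(i)] $|W|\geq2$ if and only if some $p\in S^\circ$ of colour $1-c$ has $d(a_i,p)\leq r_i-1$ for all $i$.
\item[(ii)] $|W|\geq1$ if and only if $S$ has a vertex of colour $c$ and, for all $i$ and $l$,
\[
d(a_i,S)\leq r_i\qquad\text{and}\qquad d(a_i,a_l)\leq r_i+r_l .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
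(i) Given $p$, its neighbours in $S$ all lie in $W$. Conversely, take distinct $z,z'\in W$, and let $p$ be the neighbour of $z$ on the path to $z'$. It has colour $1-c$, so it is an inner vertex of this path and lies in $S^\circ$. Since $p$ separates $z$ from $z'$, the path from $a_i$ to at least one of them passes through $p$. Hence $d(a_i,p)\leq r_i-1$.

(ii) The conditions are clearly necessary. If they hold, then $S$ and the balls of radius $r_i$ about the $a_i$ are nonempty subtrees that meet pairwise. By the Helly property they have a common vertex $p$. (Root $T$, and take the deepest of the top vertices of these subtrees.) If $p$ has colour $c$, then $p\in W$. If not, parity gives $d(a_i,p)\leq r_i-1$ for all $i$. As $S$ has a vertex of colour $c$, the vertex $p$ has a neighbour in $S$, and this neighbour lies in $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forests}}

Theorem~\ref{thm:paths} covers $\bP_\infty$. For a finite forest, make the reduction at the start of Section~\ref{sec:paths}, and let $T$ be the component of $a$. We maintain a sentence in which
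\begin{itemize}
\item each variable $v$ ranges over the vertices of colour $c_v$ in a subtree $S_v$, and
\item each pair of distinct variables has at most one constraint, $d(u,v)\leq r$, with $r\equiv c_u+c_v\pmod2$.
\end{itemize}
Initially $S_v=\{a\}$ for the first variable and $S_v=T$ for the others, and each edge $uv$ is written as $d(u,v)\leq1$.

Let $z$ be the last variable, with constraints $d(x_i,z)\leq r_i$. Perform the following steps.
\begin{enumerate}
\item If the quantifier of $z$ is $\ex{2}$, change it to $\exists$, replace $S_z$ by $S_z^\circ$, flip $c_z$, and decrease each $r_i$ by one.
\item Reject if $S_z$ has no vertex of colour $c_z$. Otherwise intersect each $S_{x_i}$ with the subtree $\{t: d(t,S_z)\leq r_i\}$, add $d(x_i,x_l)\leq r_i+r_l$ for all $i\neq l$, and delete $z$ and its constraints. Keep only the strongest constraint on each pair.
\end{enumerate}
These steps preserve the form of the sentence. By parts (i) and (ii) of Lemma~\ref{lem:tree}, respectively, they also preserve its truth. We accept when no variable is left. Each round adds $O(1)$ bits to the distance bounds, so the time is polynomial, even if the forest is part of the input.\qed

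\section{Dichotomy for graphs -- Proof of Theorem~\ref{thm:dichotomy}}\label{sec:dich}

Non-bipartite graphs are covered by \cite{HN}, and forests by Theorem~\ref{thm:forests}. Suppose $H$ is bipartite and has a $4$-cycle. As observed in \cite{MMS12}, an instance is then true if and only if its graph is bipartite, since Prover can draw her offers from the two sides of the $4$-cycle.

It remains to prove Pspace-hardness when $H$ is bipartite of girth $2k\geq6$. We use the prism gadget of Feder, Hell and Huang \cite{FHH}, essentially as adapted in \cite{MMS12,MS14}. Fix a shortest cycle $Z$ and identify its vertices with $\Z_{2k}$. A \emph{ring} is a closed walk $c=(c_i)_{i\in\Z_{2k}}$ in $H$. Two rings $c,c'$ are \emph{adjacent} if $c_ic'_i$ is an edge for every $i$.

\begin{lemma}\label{lem:rings}
For every sufficiently large even $\ell$, the following hold in the graph of rings.
\begin{enumerate}
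\item[(i)] The rings reachable in exactly $\ell$ steps from an injective ring $c$ are its even rotations $(c_{i+2s})_i$.
\item[(ii)] Any two non-injective rings $c,c'$ in $Z$ with $c_0,c'_0$ even are joined by a walk of length $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c'$ be adjacent to $c$. As $H$ has no $4$-cycle, for each $i$ we have $c'_i=c_{i+1}$ or $c'_{i+1}=c_i$. The second alternative at $i$ excludes the first at $i+1$, because $c_i\neq c_{i+2}$. So one alternative holds for all $i$. The neighbours of $c$ are therefore exactly its rotations by $\pm1$, and (i) follows.

(ii) A non-injective ring in $Z$ misses a vertex, so it lies in a path. Number that path $0,1,2,\ldots$ and apply $t\mapsto|t-1|$ repeatedly. Each application gives an adjacent ring, and we arrive at a ring alternating on one edge. The alternating rings in $Z$ are all connected, since $(a,b,a,b,\ldots)$ is adjacent to $(b,b',b,b',\ldots)$ for each neighbour $b'$ of $b$. So some walk joins $c$ to $c'$. Its length is even because $H$ is bipartite, and we can lengthen it by going back and forth.
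\end{proof}

Fix such an $\ell$, and let $w=(w_0,\ldots,w_{2k-1})$ be variables constrained to form a ring. Let $B_{i,r}(x,y)$ say that there are rings $c,c'$, each reachable from $w$ in exactly $\ell$ steps, with $c_0=x$, $c'_0=y$, and a walk of length $r$ in $H$ from $c_i$ to $y$. This is an existentially quantified conjunction of edges, of constant size. Put $\mathrm{Step}=B_{1,1}$ and $\mathrm{Neq}=B_{k,k-2}$. These relations have the following properties.

\begin{itemize}
\item[(A)] If $w$ is injective, both relations force $x=w_{2s}$ and $y=w_{2t}$ for some $s,t\in\Z_k$. Then $\mathrm{Step}$ says $t\in\{s,s+1\}$, and $\mathrm{Neq}$ says $t\neq s$. This follows from Lemma~\ref{lem:rings}(i), since distances along a shortest cycle equal distances in $H$.

\item[(B)] If $w$ is a non-injective ring in $Z$ with $w_0=0$, then $\mathrm{Step}(x,x)$, $\mathrm{Step}(x,x+2)$ and $\mathrm{Neq}(x,y)$ hold for all even $x,y\in Z$. Indeed, by Lemma~\ref{lem:rings}(ii) the ring $c$ may follow any walk of length $k$ in $Z$ from $x$ and then retrace it, and likewise $c'$ from $y$. For $\mathrm{Step}$ take $c_1=x+1$, and for $\mathrm{Neq}$ take $c_k=y+k-2$.
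\end{itemize}

Let $\Psi$ be an instance of QCSP$(\bK_k)$, with variables that occur in no atom deleted. We build a sentence $\Theta$ of linear size, beginning with
\[
\exists w_0\ \ex{2}w_1\cdots\ex{2}w_{k+1}\ \exists w_{k+2}\cdots\exists w_{2k-1}
\]
and continuing with the prefix of $\Psi$. Replace each atom of $\Psi$ by $\mathrm{Neq}$. Replace each $\forall v$ by $\ex{2}v^1\cdots\ex{2}v^{k-1}$ with the constraints $\mathrm{Step}(v^{t-1},v^t)$ for $1\leq t<k$, where $v^0$ is $w_0$ and $v^{k-1}$ is $v$.

If $w$ is injective, then by (A) each $v^t$ has exactly two admissible values. Prover must offer both, so Adversary can steer $v$ to any $w_{2s}$. Hence, for injective $w$, the rest of $\Theta$ is true if and only if $\Psi$ is.

Suppose $\Psi$ is true. Prover plays $w_0=0$, and for $w_1,\ldots,w_{k+1}$ she offers both neighbours in $Z$ of the previous value. By parity, $w_{k+1}$ is within distance $k-1$ of $0$, so she can close the ring in $Z$. If it is injective, she wins by the previous paragraph. If not, she wins by (B), playing $0$ at existential variables of $\Psi$ and offering $\{v^{t-1},v^{t-1}+2\}$ at each $v^t$.

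Suppose $\Psi$ is false. Adversary picks $w_i\neq w_{i-2}$ for $2\leq i\leq k+1$. Unless Prover has already lost, $w$ is a ring. It consists of a non-backtracking walk of length $k+1$ and a walk of length $k-1$ with the same ends. This cannot happen in a tree, so the edges of $w$ contain a cycle. As the girth is $2k$, the ring $w$ is injective, and Adversary wins.\qed

\section{Final remarks}

Theorem~\ref{thm:paths} allows arbitrary counting quantifiers, so it also covers the problems $X$-CSP$(\bP_\infty)$ asked about at the end of \cite{MS14}. We have not revisited the supplementary results of that paper on graphs with loops. Nor have we rederived its explicit descriptions of the true sentences, which the classification theorems no longer need.

\end{document}
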